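\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\inner}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The duality principle for groups]
{A short proof of the duality principle for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duality principle of Dutkay, Han and Larson relates frames and Riesz
sequences generated by two projective unitary representations that
generate each other's commutants. We derive it from one observation: the
frame operators of either representation are ordered in the same way as
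the Gram operators of the other. The proof needs only the polar
decomposition and the double commutant theorem. We also show that the
original formulation needs two corrections, one concerning Bessel vectors
and one concerning Parseval frames. The corrected hypotheses are necessary
as well as sufficient, and for factors they hold automatically, up to a
normalizing constant.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the duality
principle for group representations due to Dutkay, Han and Larson
\cite{DHL}, and to identify the exact class of pairs of representations
for which it holds. We first fix the terminology.

A sequence $\{x_n\}$ in a Hilbert space $H\neq\{0\}$ is a {\it frame} for
$H$, with bounds $A,B>0$, if
\begin{equation}\label{frame}
A\|x\|^2\le\sum_n|\inner{x,x_n}|^2\le B\|x\|^2,\qquad x\in H.
\end{equation}
The frame is {\it tight} if one can take $A=B$, and {\it Parseval} if one
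can take $A=B=1$. A {\it frame sequence} is a frame for its own closed
span, and a {\it Bessel sequence} is one that satisfies the upper estimate
in \eqref{frame}. A {\it Riesz sequence} with bounds $A,B>0$ is one for
which $A\sum|c_n|^2\le\|\sum c_nx_n\|^2\le B\sum|c_n|^2$ for all finitely
supported scalar families $\{c_n\}$.

The model for what follows comes from Gabor analysis. The time-frequency
shifts of a function along a lattice form a frame for $L^2(\R^d)$ exactly
when its shifts along the adjoint lattice form a Riesz sequence. This is a
theorem of Daubechies, Landau and Landau \cite{DLL}, Janssen \cite{Jan},
and Ron and Shen \cite{RS}. In \cite{DHL} the two families of shifts are
replaced by two {\it projective unitary representations} of a countable
group $G$. Such a representation is a map $\pi$ from $G$ to the unitary
operators on $H$ such that $\pi(e)=I$ and $\pi(g)\pi(h)$ is always a
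unimodular multiple of $\pi(gh)$.

\smallskip
{\bf Notations.} We write $[M]$ for the closed span of $M\subseteq H$,
$\mathcal A'$ for the commutant of a set $\mathcal A$ of operators, and
$\{\chi_g\}$ for the standard basis of $\ell^2(G)$. A vector $\xi$ is a
{\it Bessel vector}, a {\it Riesz vector} or a {\it complete (Parseval)
frame vector} for $\pi$ when its orbit $\{\pi(g)\xi\}_{g\in G}$ is,
respectively, a Bessel sequence, a Riesz sequence or a (Parseval) frame
for $H$. The space of Bessel vectors is $\B_\pi$. If $\pi$ has a complete
frame vector, it is called a {\it frame representation}.

\begin{defi}[\cite{DHL}]
A pair $(\pi,\sigma)$ of projective unitary representations of $G$ on $H$
is a {\it commuting pair} if $\pi(G)'=\sigma(G)''$.
\end{defi}

Taking commutants shows that this condition is symmetric in $\pi$ and
$\sigma$. The duality principle reads as follows.

\begin{theo}\label{main1}
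Let $(\pi,\sigma)$ be a commuting pair with $\B_\pi=\B_\sigma$, and let
$\xi\in H$.

(i) $\{\pi(g)\xi\}_{g\in G}$ is a frame sequence if and only if
$\{\sigma(g)\xi\}_{g\in G}$ is one.

(ii) Suppose that $\pi$ is a frame representation and that $\sigma$ has a
Riesz vector. Then $\{\pi(g)\xi\}_{g\in G}$ is a frame for $H$ if and only
if $\{\sigma(g)\xi\}_{g\in G}$ is a Riesz sequence.

(iii) Suppose that some complete Parseval frame vector $\omega$ for $\pi$
has an orthogonal $\sigma$-orbit, and put $d=\|\omega\|^2$. Then
$\{\pi(g)\xi\}_{g\in G}$ is a frame for $H$ with bounds $A,B$ if and only
if $\{\sigma(g)\xi\}_{g\in G}$ is a Riesz sequence with bounds $dA,dB$. In
particular, the former is a Parseval frame for $H$ if and only if
$\{d^{-1/2}\sigma(g)\xi\}_{g\in G}$ is orthonormal.
\end{theo}

This differs in two ways from \cite[Theorem 1.2]{DHL}. (We quote the arXiv
versions of \cite{DHL} and \cite{BDHLL} throughout.) There, instead of
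$\B_\pi=\B_\sigma$, it is assumed that some complete frame vector for
$\pi$ lies in $\B_\sigma$. Moreover, the equivalence of ``Parseval'' and
``orthonormal'' is asserted under the hypotheses of (ii) alone. In that
form the statement is false, already for $G=\Z$; see Example \ref{exam1}.
The sequel \cite{BDHLL} does assume $\B_\pi=\B_\sigma$. Our second theorem
shows that nothing is lost by doing so.

\begin{theo}\label{main2}
Let $(\pi,\sigma)$ be a commuting pair, and let $\omega\in\B_\sigma$ be a
complete frame vector for $\pi$.

(i) $\B_\pi=\B_\sigma$ if and only if $\{\sigma(g)\omega\}_{g\in G}$ is a
frame sequence.

(ii) If $\pi(G)'$ is a factor, then $\B_\pi=\B_\sigma$. If in addition
$\sigma$ has a Riesz vector, then every complete Parseval frame vector for
$\pi$ has an orthogonal $\sigma$-orbit.
\end{theo}

Consequently, {\it each assertion of \cite[Theorem 1.2]{DHL} follows from
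Theorem \ref{main1} for every pair for which it is true}. Indeed, if the
frame sequence assertion or the Riesz sequence assertion holds, then
taking $\xi=\omega$ gives $\B_\pi=\B_\sigma$ by Theorem \ref{main2}(i). If
the Parseval assertion holds, then a complete Parseval frame vector has an
orthonormal $\sigma$-orbit. So again $\B_\pi=\B_\sigma$, and Theorem
\ref{main1}(iii) applies with $d=1$.

The argument in \cite{DHL} draws on the dilation and parameterization
theorems for frame vectors \cite{GH,HL}, on the description of orthogonal
and weakly equivalent vectors in \cite{HL2}, and on the finiteness of
twisted group von Neumann algebras. The multi-frame extension in
\cite{BDHLL} builds on the same tools. Austad, Jakobsen and Luef
\cite{AJL} obtain a duality principle for Morita equivalence bimodules
equipped with a trace, and Enstad and Luef \cite{EL} deduce the equality
of Bessel vectors in the Gabor case from center-valued dimension theory.
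Our proof of Theorem \ref{main1} uses none of these results, and it
involves no trace and no regular representation. It is given in full in
section 2. Section 3, which is not needed for that proof, contains the
counterexamples and the proof of Theorem \ref{main2}.

\section{The Duality Principle}

Let $\pi$ be a projective unitary representation of $G$ on $H$. For
$\xi,x\in H$ put
$$
s_\xi(x)=\sum_{g\in G}|\inner{x,\pi(g)\xi}|^2\in[0,\infty].
$$
Replacing $\xi$ or $x$ by its image under some $\pi(h)$ only permutes the
terms, and $s_{b\xi}(x)=s_\xi(b^*x)$ for $b\in\pi(G)'$. Hence $\B_\pi$ is
invariant under both $\pi(G)$ and $\pi(G)'$. Since $\pi(g)^*$ is a
unimodular multiple of $\pi(g^{-1})$, we also have
\begin{equation}\label{flip}
s_\xi(x)=s_x(\xi),\qquad\text{and hence}\qquad
s_x(b\xi)=s_\xi(b^*x)\quad\text{for } b\in\pi(G)'.
\end{equation}

For $\xi\in\B_\pi$, let $T_\xi:\ell^2(G)\to H$ be the bounded operator
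with $T_\xi\chi_g=\pi(g)\xi$. The {\it frame operator} and the {\it Gram
operator} of $\xi$ are
$$
S_\xi=T_\xi T_\xi^*,\qquad \Gamma_\xi=T_\xi^*T_\xi .
$$
We have $\inner{S_\xi x,x}=s_\xi(x)$, so $S_\xi\in\pi(G)'$. Let $P_\xi$
and $Q_\xi$ be the projections onto $[\pi(G)\xi]$ and
$(\ker T_\xi)^\perp$. In the polar decomposition $T_\xi=S_\xi^{1/2}V$ we
have $VV^*=P_\xi$, $V^*V=Q_\xi$ and $\Gamma_\xi=V^*S_\xi V$. Thus, for
$A>0$, the orbit of $\xi$ is a frame sequence with lower bound $A$ exactly
when either of the equivalent inequalities
\begin{equation}\label{lower}
S_\xi\ge AP_\xi,\qquad \Gamma_\xi\ge AQ_\xi
\end{equation}
holds. It is a Riesz sequence exactly when $\Gamma_\xi$ is invertible.
When two representations are present we write $S_{\pi,\xi}$,
$\Gamma_{\sigma,\xi}$, and so on. The symbol $s$ always refers to $\pi$.

The first lemma is the familiar passage to the canonical Parseval frame
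(cf. \cite{GH} and \cite[Lemma 2.1]{DHL}). We include its proof.

\begin{lem}\label{parseval}
For each $\xi\in\B_\pi$ there is $\eta\in\B_\pi\cap[\pi(G)'\xi]$ with
$S_\eta=P_\xi$ and $\Gamma_\eta=Q_\xi$.
\end{lem}

\begin{proof}
By the spectral theorem, $(S_\xi+\varepsilon)^{-1/2}T_\xi\to P_\xi V=V$
strongly as $\varepsilon\downarrow0$. Hence
$\eta:=V\chi_e=\lim(S_\xi+\varepsilon)^{-1/2}\xi$ lies in $[\pi(G)'\xi]$,
and $V\chi_g=\lim(S_\xi+\varepsilon)^{-1/2}\pi(g)\xi=\pi(g)\eta$. So
$\eta\in\B_\pi$ and $T_\eta=V$.
\end{proof}

In particular, every frame representation has a complete Parseval frame
vector. The next lemma is the heart of the matter.

\begin{lem}\label{compare}
Let $(\pi,\sigma)$ be a commuting pair, $\xi\in\B_\pi$, $\eta\in H$ and
$C>0$. The following are equivalent:

(a) $\eta\in\B_\pi$ and $S_{\pi,\eta}\le CS_{\pi,\xi}$;

(b) $\|b\eta\|^2\le C\|b\xi\|^2$ for all $b\in\pi(G)'$;

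(c) $\|\sum c_g\sigma(g)\eta\|^2\le C\|\sum c_g\sigma(g)\xi\|^2$ for all
finitely supported $\{c_g\}$.

\noindent If also $\xi\in\B_\sigma$, then (c) says that $\eta\in\B_\sigma$
and $\Gamma_{\sigma,\eta}\le C\Gamma_{\sigma,\xi}$.
\end{lem}

\begin{proof}
``(a) $\Rightarrow$ (b):'' The vector $b\eta$ lies in $\B_\pi$, so Lemma
\ref{parseval} gives $u\in\B_\pi$ with $S_{\pi,u}=P_{\pi,b\eta}$. By
\eqref{flip},
$$
\|b\eta\|^2=s_u(b\eta)=s_\eta(b^*u)\le Cs_\xi(b^*u)=Cs_u(b\xi)
\le C\|b\xi\|^2 .
$$

``(b) $\Rightarrow$ (a):'' For $x\in\B_\pi$, the choice
$b=S_{\pi,x}^{1/2}$ gives $s_x(\eta)\le Cs_x(\xi)$, that is,
$s_\eta(x)\le Cs_\xi(x)$. This covers all $x$ in the span of $\pi(G)\xi$
and hence, by Fatou's lemma and the continuity of $s_\xi$, all
$x\in[\pi(G)\xi]$. The choice $b=I-P_{\pi,\xi}$ gives
$\eta\in[\pi(G)\xi]$. So neither $s_\eta(x)$ nor $s_\xi(x)$ changes when
$x$ is replaced by $P_{\pi,\xi}x$, and $s_\eta\le Cs_\xi$ on all of $H$.

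``(b) $\Leftrightarrow$ (c):'' The span of $\sigma(G)$ is a unital
$*$-algebra, so it is strongly dense in $\sigma(G)''=\pi(G)'$.
\end{proof}

We prove Theorem \ref{main1} by applying this lemma twice, once for frame
sequences and once for frames.

\begin{prop}\label{prop1}
Let $(\pi,\sigma)$ be a commuting pair with $\B_\pi=\B_\sigma$. If
$\{\pi(g)\xi\}_{g\in G}$ is a frame sequence, then so is
$\{\sigma(g)\xi\}_{g\in G}$.
\end{prop}

\begin{proof}
Since $\xi\in\B_\pi=\B_\sigma$, we may apply Lemma \ref{parseval} to
$\sigma$. It gives $\eta\in\B_\sigma=\B_\pi$ with
$\Gamma_{\sigma,\eta}=Q_{\sigma,\xi}$ and
$\eta\in[\sigma(G)'\xi]=[\pi(G)\xi]$. The $\pi$-orbit of $\eta$ is thus a
Bessel sequence, say with bound $B>0$, contained in $[\pi(G)\xi]$. If $A$
is a lower frame bound for the $\pi$-orbit of $\xi$, then
$$
S_{\pi,\eta}\le BP_{\pi,\xi}\le (B/A)\,S_{\pi,\xi}.
$$
Lemma \ref{compare} turns this into
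$Q_{\sigma,\xi}=\Gamma_{\sigma,\eta}\le(B/A)\,\Gamma_{\sigma,\xi}$, which
is \eqref{lower} for $\sigma$.
\end{proof}

\begin{prop}\label{prop2}
Let $(\pi,\sigma)$ be a commuting pair with $\B_\pi=\B_\sigma$, and let
$\omega$ be a complete Parseval frame vector for $\pi$. Then
$\{\pi(g)\xi\}_{g\in G}$ is a frame for $H$ with bounds $A,B$ if and only
if $\xi\in\B_\sigma$ and
\begin{equation}\label{gram}
A\Gamma_{\sigma,\omega}\le\Gamma_{\sigma,\xi}\le B\Gamma_{\sigma,\omega}.
\end{equation}
If $\sigma$ has a Riesz vector, then $\Gamma_{\sigma,\omega}$ is
invertible.
\end{prop}

\begin{proof}
As $S_{\pi,\omega}=I$, the frame condition says that $\xi\in\B_\pi$ and
$AS_{\pi,\omega}\le S_{\pi,\xi}\le BS_{\pi,\omega}$. By Lemma
\ref{compare} this is \eqref{gram}. A Riesz vector $\zeta$ for $\sigma$
lies in $\B_\sigma=\B_\pi$, so $S_{\pi,\zeta}\le CS_{\pi,\omega}$ for some
$C>0$. Then $C\Gamma_{\sigma,\omega}$ dominates the positive invertible
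operator $\Gamma_{\sigma,\zeta}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
Part (i) is Proposition \ref{prop1}, applied to $(\pi,\sigma)$ and to
$(\sigma,\pi)$. In (ii), $\Gamma_{\sigma,\omega}$ is invertible, so
\eqref{gram} holds for some $A,B>0$ exactly when $\Gamma_{\sigma,\xi}$ is
invertible. In (iii), $\Gamma_{\sigma,\omega}=dI$, so \eqref{gram} reads
$dA\,I\le\Gamma_{\sigma,\xi}\le dB\,I$. \qed

\begin{rem}
The symmetry \eqref{flip} is not new; it is used, for instance, in the
computations of \cite[Sections 2 and 3]{BDHLL}. Condition (b) of Lemma
\ref{compare} amounts to $\eta=a\xi$ for some $a\in\pi(G)''$ with
$\|a\|^2\le C$. The equivalence of (a) and (b) is therefore a quantitative
relative of the parameterization theorem \cite{GH,HL} and of the results
of \cite{HL2}. The simplification comes from stating it as a comparison of
operators, which has the direct proof above and carries lower bounds from
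$\pi$ to $\sigma$ as readily as upper bounds.
\end{rem}

\section{The Hypotheses}

We begin with a family of commuting pairs for $G=\Z$ which shows that both
changes to the statement in \cite{DHL} are needed.

\begin{exam}\label{exam1}
Let $H=L^2[0,1]$, and let $M_f$ denote multiplication by $f$. Let
$\varphi$ be an increasing homeomorphism of $[0,1]$ with a continuous
positive derivative on $(0,1]$, and put
$$
\pi(n)=M_{e^{2\pi int}},\qquad \sigma(n)=M_{e^{2\pi in\varphi(t)}},
\qquad n\in\Z .
$$
Both representations generate the maximal abelian algebra $L^\infty[0,1]$,
so they form a commuting pair. The substitution $r=\varphi(t)$ and
Parseval's identity give
$$
\sum_{n\in\Z}|\inner{x,\sigma(n)\xi}|^2
=\int_0^1\frac{|x(t)|^2\,|\xi(t)|^2}{\varphi'(t)}\,dt .
$$
In particular, the unit vector $\zeta=\sqrt{\varphi'}$ generates a
Parseval frame, hence an orthonormal basis, under $\sigma$. The vector
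$\omega=1$ generates an orthonormal basis under $\pi$, and
$\B_\pi=L^\infty[0,1]$.

(a) Take $\varphi(t)=\sqrt t$. Then $S_{\sigma,\omega}=M_{2\sqrt t}$ is
bounded, so all hypotheses of \cite[Theorem 1.2]{DHL} are met. But this
operator is injective and not bounded below, so $\{\sigma(n)\omega\}$ is
not a frame sequence. Also $\zeta$ is unbounded, so $\{\pi(n)\zeta\}$ is
not a Bessel sequence. Thus every equivalence in that theorem fails in
both directions. (The gap is in the displayed estimate in the proof of
\cite[Proposition 2.7]{DHL}, where a Parseval vector for $\sigma$ is used
as one for $\pi$.)

(b) Take $\varphi(t)=(t+t^2)/2$. Now $\B_\pi=\B_\sigma$, so Theorem
\ref{main1}(i) and (ii) apply. The sequence $\{\sigma(n)\omega\}$ is
complete and consists of unit vectors, and its frame operator is
$M_{1/\varphi'}\ne I$. Hence it is not orthogonal. So the hypothesis of
Theorem \ref{main1}(iii) does not follow from those of (ii), and it is
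also needed for the clause on tight frames in \cite[Theorem 1.2]{BDHLL}.
\end{exam}

\noindent{\bf Proof of Theorem \ref{main2}.}
Every $\eta\in\B_\pi$ satisfies $S_{\pi,\eta}\le CS_{\pi,\omega}$ for some
$C>0$. Hence $\B_\pi\subseteq\B_\sigma$ by Lemma \ref{compare}. In
particular $\B_\sigma$ contains the span of $\pi(G)\omega$, which is dense
in $H$.

(i) ``$\Rightarrow$:'' This is Proposition \ref{prop1}.

``$\Leftarrow$:'' Let $\eta\in\B_\sigma$. We claim that
$\ker T_{\sigma,\omega}\subseteq\ker T_{\sigma,\eta}$. Fix
$c\in\ker T_{\sigma,\omega}$ and $y\in\B_\sigma$. By the Cauchy--Schwarz
inequality and \eqref{flip} for $\sigma$, the linear functional
$x\mapsto\inner{T_{\sigma,x}c,y}$ on $\B_\sigma$ satisfies
$$
|\inner{T_{\sigma,x}c,y}|\le\|c\|\,\|T_{\sigma,x}^*y\|
=\|c\|\,\|T_{\sigma,y}^*x\| ,
$$
so it is continuous in the norm of $H$. It vanishes on the span of
$\pi(G)\omega$, because $T_{\sigma,\pi(h)\omega}=\pi(h)T_{\sigma,\omega}$.
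Therefore it vanishes at $\eta$. Since $y$ runs over a dense set, the
claim follows.

Thus $\Gamma_{\sigma,\eta}\le\|\Gamma_{\sigma,\eta}\|\,Q_{\sigma,\omega}$,
and \eqref{lower} gives $\Gamma_{\sigma,\eta}\le C\Gamma_{\sigma,\omega}$
for some $C>0$. By Lemma \ref{compare}, $\eta\in\B_\pi$.

(ii) Since $\B_\pi\subseteq\B_\sigma$, we may replace $\omega$ by an
arbitrary complete Parseval frame vector for $\pi$. Write
$D=S_{\sigma,\omega}\in\sigma(G)'$ and $\Gamma=\Gamma_{\sigma,\omega}$.
For $k=0,1$, the formula $\tau_k(b)=\inner{bD^k\omega,\omega}$ defines a
normal positive functional on $\sigma(G)''$, and
\begin{equation}\label{moments}
\inner{\Gamma^{k+1}\chi_g,\chi_h}
=\inner{D^k\sigma(g)\omega,\sigma(h)\omega}
=\tau_k(\sigma(h)^*\sigma(g)).
\end{equation}
Let $u\in\sigma(G)$. Then $S_{\sigma,u\omega}=D$. Also
$S_{\pi,u\omega}=uS_{\pi,\omega}u^*=I=S_{\pi,\omega}$, so
$\Gamma_{\sigma,u\omega}=\Gamma$ by Lemma \ref{compare}. The first
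equality in \eqref{moments}, applied to $u\omega$ and to $\omega$ with
$h=e$, now yields
$$
\tau_k(u^*\sigma(g)u)=\inner{D^k\sigma(g)u\omega,u\omega}
=\inner{\Gamma^{k+1}\chi_g,\chi_e}=\tau_k(\sigma(g)).
$$
By linearity and normality, $\tau_0$ and $\tau_1$ are traces. A factor has
at most one normal tracial state (see \cite[Section 8.2]{KR}), so
$\tau_1=d\tau_0$ for some $d\ge0$. By \eqref{moments} we get
$\Gamma^2=d\Gamma$. As $\Gamma\ne0$, it follows that $d>0$ and
$\Gamma=dQ_{\sigma,\omega}$. Hence the $\sigma$-orbit of $\omega$ is a
frame sequence, and $\B_\pi=\B_\sigma$ by (i). If $\sigma$ has a Riesz
vector, then $\Gamma$ is invertible by Proposition \ref{prop2}, so
$\Gamma=dI$. \qed

\begin{rem}
For bifinite bimodules over factors, the equality of left and right
bounded vectors is well known; see \cite{EL} for references and for an
extension beyond factors. The first assertion of Theorem \ref{main2}(ii)
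is a version of this fact.
\end{rem}

\begin{rem}
In the dual pairs constructed in \cite[Section 3]{DHL}, for abelian groups
and for ICC groups, there is always a complete Parseval frame vector for
$\pi$ with an orthogonal $\sigma$-orbit. By Theorem \ref{main2}(i), all
three parts of Theorem \ref{main1} apply to them. The constant $d$ cannot
be omitted even there: it equals $1/2$ in \cite[Example 3.1]{DHL}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AJL} A. Austad, M. S. Jakobsen and F. Luef,
{\it Gabor duality theory for Morita equivalent $C^*$-algebras},
arXiv:1905.01889.

\bibitem{BDHLL} R. Balan, D. Dutkay, D. Han, D. Larson and F. Luef,
{\it A duality principle for groups II: Multi-frames meet super-frames},
arXiv:1812.03019.

\bibitem{DLL} I. Daubechies, H. Landau and Z. Landau,
{\it Gabor time-frequency lattices and the Wexler--Raz identity},
J. Fourier Anal. Appl. {\bf 1} (1995), 437--478.

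\bibitem{DHL} D. Dutkay, D. Han and D. Larson,
{\it A duality principle for groups},
J. Funct. Anal. {\bf 257} (2009), 1133--1143; arXiv:0902.2767.

\bibitem{EL} U. Enstad and F. Luef,
{\it Bessel duality of Gabor systems: A von Neumann algebraic
perspective}, arXiv:2510.23575.

\bibitem{GH} J.-P. Gabardo and D. Han,
{\it Frame representations for group-like unitary operator systems},
J. Operator Theory {\bf 49} (2003), 223--244.

\bibitem{HL} D. Han and D. Larson,
{\it Frames, bases and group representations},
Mem. Amer. Math. Soc. {\bf 147} (2000), no. 697.

\bibitem{HL2} D. Han and D. Larson,
{\it Frame duality properties for projective unitary representations},
Bull. London Math. Soc. {\bf 40} (2008), 685--695.

\bibitem{Jan} A. J. E. M. Janssen,
{\it Duality and biorthogonality for Weyl--Heisenberg frames},
J. Fourier Anal. Appl. {\bf 1} (1995), 403--436.

\bibitem{KR} R. Kadison and J. Ringrose,
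{\it Fundamentals of the Theory of Operator Algebras, Vol. II},
Academic Press, 1986.

\bibitem{RS} A. Ron and Z. Shen,
{\it Weyl--Heisenberg frames and Riesz bases in $L_2(\R^d)$},
Duke Math. J. {\bf 89} (1997), 237--282.

\end{thebibliography}
\end{document}
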